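\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\newcommand{\eps}{\varepsilon}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A Simple Proof of Bias Reduction for Sum Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the terms of a sum $\mu=x_1+\dots+x_N$ can be sampled, but the
sampling probabilities are known only up to a factor $1\pm\gamma$. The classical
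Hansen--Hurwitz estimator then has bias proportional to $\gamma$. Eden, Houen,
Narayanan, Rosenbaum and T\v{e}tek showed that an alternating combination of
collision counts lowers the bias to order $\gamma^k$ with sublinearly many
samples. Most of their proof is spent on the variance, which they bound through
an explicit orthogonal expansion.

We give a short proof of their main theorem, for the same algorithm and with the
same error bound. The proof rests on one observation: their estimator is what one
gets by applying the Hansen--Hurwitz estimator $k$ times, each time to the error
left by the previous application, and then averaging over the order of the
samples. The variance bound follows by induction from the law of total variance.
\end{abstract}

\section{Introduction}

An array holds $N$ bits, and we would like to count the ones. We can look at
random positions, but the sampler is imperfect: each position comes up with some
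unknown probability in $(1\pm\gamma)/N$. Rescaling the sample average may leave
an error of order $\gamma N$, however many samples we take. Eden, Houen,
Narayanan, Rosenbaum and T\v{e}tek~\cite{EHNRT} proved that, for fixed $k$ and
$\gamma$, the error can nevertheless be brought down to $\gamma^kN$ with
$O(N^{1-1/k})$ samples. We show that it is enough to let the sample average
correct its own error repeatedly.

The general problem concerns real numbers $x_1,\dots,x_N$ with sum $\mu$, and two
distributions $\calP$ and $\calQ$ on $[N]$. We write $p_i=\calP(i)$ and assume
$p_i>0$. Each sample is an independent index $i\sim\calQ$, which comes with $x_i$
and $p_i$. The probability $\calQ(i)$ stays hidden, but we have the following
promise throughout.

\begin{definition}
For $0<\gamma<1$, the distribution $\calQ$ is \emph{pointwise $\gamma$-close} to
$\calP$ if the relative errors $\delta_i=1-\calQ(i)/p_i$ all satisfy
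$|\delta_i|\le\gamma$.
\end{definition}

Given a batch of samples $X_1,\dots,X_b$, the estimator of Hansen and
Hurwitz~\cite{HH} for the sum of a vector $v\in\mathbb{R}^N$ is
\[
  H(v)=\frac1b\sum_{j=1}^b\frac{v_{X_j}}{p_{X_j}} .
\]
When $\calQ=\calP$ and $b=1$, the estimator $H(x)$ has mean $\mu$, and its
variance\footnote{$V$ is the quantity that $\Var_{\mathrm{HH}}$ stands for in the
proof of the main theorem of~\cite{EHNRT}. All references to statements and
proofs in~\cite{EHNRT} are to the arXiv version.} and mean absolute deviation are
\[
  V=\sum_i p_i\Bigl(\frac{x_i}{p_i}-\mu\Bigr)^2,
  \qquad
  D=\sum_i p_i\Bigl|\frac{x_i}{p_i}-\mu\Bigr| .
\]
The results are stated in terms of $V$, $D$ and $n=\max_i 1/p_i$.

\subsection{Our Contributions}

We give a new analysis of the following estimator.

\begin{definition}[Eden et al.~\cite{EHNRT}]\label{def:zeta}
Take $m\ge k$ samples, and let $Y_i$ count those equal to $i$. The \emph{bias
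reducing estimator of order $k$} for the sum of $v$ is
\[
  \zeta_k(v)=\sum_i v_i\sum_{h=1}^k(-1)^{h+1}\binom kh
  \frac{\binom{Y_i}{h}}{\binom mh\,p_i^{h}} .
\]
\end{definition}

\begin{example}
Let $k=2$. Cut the samples into two equal batches, with Hansen--Hurwitz
estimators $H_1$ and $H_2$, and let $e_i$ be the $i$th unit vector. The error
$\mu-H_1(x)$ is the sum of the vector $u$ with entries $u_i=x_i(1-H_1(e_i))$. We
can compute $u_i$ whenever $i$ is sampled, so the second batch can estimate this
error. The corrected estimate $H_1(x)+H_2(u)$ has error
\[
  \sum_i x_i\bigl(1-H_1(e_i)\bigr)\bigl(1-H_2(e_i)\bigr),
\]
whose mean is $\sum_i x_i\delta_i^2$. Averaging the corrected estimate over all
orders of the samples gives $\zeta_2(x)$.
\end{example}

The algorithm of Eden et al.\ first centers the values using a rough estimate of
$\mu$, and then applies $\zeta_k$. Their main theorem
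\cite[Theorem~10]{EHNRT} says that, with probability $2/3$, it achieves error
$\eps_1(1+\gamma)D+\eps_2$ from $O(B)$ samples, where
\begin{equation}\label{eq:kB}
  k=\Bigl\lceil\frac{\log\eps_1}{\log\gamma}\Bigr\rceil,
  \qquad
  B=\bigl(n^{k-1}\eps_2^{-2}V\bigr)^{1/k}.
\end{equation}
We prove this for all values of the parameters as Theorem~\ref{thm:main}. The
only tools are the law of total variance and Chebyshev's inequality.

We also make the factor hidden in $O(B)$ explicit. In the range
$B\le n/\gamma^2$, which contains every case where the bound is sublinear, our
factor is $O(k^2)$; the variance bound in \cite[Lemma~12]{EHNRT} gives $O(k^3)$.
When $B$ is much larger than $n/\gamma^2$, the first term of that variance bound
exceeds $\eps_2^2$, and a further argument is needed. We supply one. The factor
remains $O(k^2)$ except for odd $k\ge3$, where one either multiplies it by
$\gamma^{-2}$ or raises the order by one. Example~\ref{ex:odd} shows that such an
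exception cannot be avoided for this algorithm.

\paragraph{Discussion and Related Work.}
The estimator, its expectation and the centering stage are due to Eden et
al.~\cite{EHNRT}, and theirs is the only earlier proof of the theorem that we
know. They derive, through identities for sums over subsets, what amounts to the
Hoeffding decomposition~\cite{Hoeffding48} of $\zeta_k$. They then bound each of
its levels and compare the levels by a log-convexity argument. Our proof needs
none of these steps. We do not revisit their lower bound, which is a separate
result.

The ideas that we use instead have a long history in other problems. Spending
fresh samples on the current residual is the principle of Halton's sequential
Monte Carlo method~\cite{Halton} and of Gross's golfing scheme for matrix
recovery~\cite{Gross}. Koltchinskii and Li~\cite{KL} use independent parts of a
sample to estimate the terms of a Taylor expansion, and Robins et
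al.~\cite{RLTV} use higher-order U-statistics to reduce the bias caused by
inexact weights. Averaging over the order of the samples is an instance of
Rao--Blackwellization~\cite{Blackwell}, and Hoeffding~\cite{Hoeffding63} used
such an average to compare a U-statistic with a simpler statistic. Our
contribution is to identify $\zeta_k$ as an averaged residual iteration and to
derive the theorem from this description. For sum estimation in a different
model, where items are sampled in proportion to their values,
see~\cite{BT,BMP}.

\subsection{Technical Overview}

Cut the samples into $k$ batches of size $b$, and let each batch estimate the
error left by the earlier ones. This error is always the sum of a residual
vector, and batch $j$ multiplies the $i$th entry of the residual by
$Z_{ij}=1-H_j(e_i)$. The multiplier has mean $\delta_i$, which explains the bias
$\gamma^k$. Its second moment is at most $\rho=\gamma^2+2n/b$. Each batch
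contributes the usual Hansen--Hurwitz variance $O(V/b)$, and each of the other
$k-1$ batches scales this contribution by at most $\rho$. The total variance is
therefore $O(k\rho^{k-1}V/b)$. For fixed $k$ and $b\le n/\gamma^2$ this is
$O(n^{k-1}V/b^k)$, which explains the value of $B$. Finally, averaging over the
order of the samples turns the iteration into $\zeta_k$. This keeps the mean and
cannot increase the variance.

\section{Sum Estimation}\label{sec:sum}

We begin with the algorithm, which is Algorithm~2 of~\cite{EHNRT}. We then state
the theorem and its consequence for counting ones. After that we prove
Lemma~\ref{lem:main}, which carries the whole variance analysis, and deduce both
statements.

\begin{algorithm}[ht]
\caption{Two-stage estimator of order $k$ with sample sizes $t$ and $m$}
\label{alg}
Draw $t$ samples, and let $W$ be their Hansen--Hurwitz estimate $H(x)$\;
Draw $m$ further samples, and compute $\zeta_k(r)$ from them, where
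$r_i=x_i-p_iW$\;
\Return{$\hat\mu=W+\zeta_k(r)$}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $\calQ$ be pointwise $\gamma$-close to $\calP$, let $0<\eps_1<1$ and
$\eps_2>0$, and define $k$ and $B$ by~\eqref{eq:kB}. For suitable $t$ and $m$,
the output of Algorithm~\ref{alg} of order $k$ satisfies
\[
  |\hat\mu-\mu|\le\eps_1(1+\gamma)D+\eps_2
\]
with probability at least $2/3$. The number of samples is $O(k^2(1+B))$, unless
$k\ge3$ is odd and $B>n/\gamma^2$. In that case it is $O(k^2\gamma^{-2}B)$, and
order $k+1$ gives the same guarantee with $O(k^2B)$ samples. All implied
constants are absolute.
\end{theorem}

\begin{corollary}\label{cor}
Let $\calP$ be uniform, $x\in\{0,1\}^N$, $0<\eps<1$ and
$k=\lceil\log\eps/\log\gamma\rceil$. Then $O(k^2N^{1-1/k}\eps^{-2/k})$ samples
give $|\hat\mu-\mu|\le\eps N$ with probability at least $2/3$.
\end{corollary}

From now on we write $y_i=x_i-p_i\mu$ and $\|v\|^2=\sum_i v_i^2/p_i$. Thus
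$\sum_i y_i=0$, $\sum_i|y_i|=D$ and $\|y\|^2=V$.

\begin{lemma}[Analysis of Algorithm~\ref{alg}]\label{lem:main}
Let $k,b\ge1$ be integers and put $\rho=\gamma^2+2n/b$. With $t=b$ and $m=kb$,
the output of Algorithm~\ref{alg} of order $k$ satisfies
\begin{align}
  \mu-\E[\hat\mu]&=\sum_i y_i\delta_i^k
     +\Bigl(\sum_i y_i\delta_i\Bigr)\Bigl(\sum_i p_i\delta_i^k\Bigr),
     \label{eq:bias}\\
  \Var[\hat\mu]&\le\frac{8k}{b}\,\rho^{k-1}V. \label{eq:var}
\end{align}
In particular, $|\mu-\E[\hat\mu]|\le\gamma^k(1+\gamma)D$.
\end{lemma}

\begin{proof}
For a fixed vector $v$ and $X\sim\calQ$, the variable $v_X/p_X$ has mean
$\sum_i v_i(1-\delta_i)$ and second moment
$\sum_i\calQ(i)v_i^2/p_i^2\le2\|v\|^2$. So for a batch of size $b$,
\begin{equation}\label{eq:batch}
  \E[H(v)]=\sum_i v_i(1-\delta_i),\qquad
  \Var[H(v)]\le\frac{2\|v\|^2}{b},\qquad
  \E[H(v)^2]\le2\|v\|^2 .
\end{equation}
Cut the $m$ samples of the second stage into $k$ consecutive batches of size $b$,
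with estimators $H_1,\dots,H_k$, and define
\[
  Z_{ij}=1-H_j(e_i),\qquad R_\ell(v)=\sum_i v_iZ_{i1}\cdots Z_{i\ell}.
\]

\emph{Step 1: the error is an average of $R_k(r)$.}
Let $J\subseteq[k]$ have size $h$. There are $b^h$ ways to select one position
from each batch in $J$, and $\prod_{j\in J}H_j(e_i)$ is $p_i^{-h}$ times the
fraction of selections whose samples all equal $i$. Given the counts
$Y=(Y_1,\dots,Y_N)$, all orders of the samples are equally likely, so each
selection has this property with probability $\binom{Y_i}{h}/\binom mh$.
Multiplying out $\prod_j(1-H_j(e_i))$ therefore gives
\[
  \E[Z_{i1}\cdots Z_{ik}\mid Y]
  =\sum_{h=0}^k(-1)^h\binom kh\frac{\binom{Y_i}{h}}{\binom mh\,p_i^h}.
\]
By Definition~\ref{def:zeta}, this says that
$\E[R_k(v)\mid Y]=\sum_i v_i-\zeta_k(v)$. Since $W$ is independent of the second
stage and $\sum_i r_i=\mu-W$, we get
\begin{equation}\label{eq:average}
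  \mu-\hat\mu=\E[R_k(r)\mid W,Y].
\end{equation}
Hence $\mu-\E[\hat\mu]=\E[R_k(r)]$ and $\Var[\hat\mu]\le\Var[R_k(r)]$.

\emph{Step 2: a fixed vector.}
By~\eqref{eq:batch} with $v=e_i$, we have $\E[Z_{ij}]=\delta_i$ and
$\E[Z_{ij}^2]\le\delta_i^2+2/(bp_i)\le\rho$. We claim that, for every fixed $v$,
\begin{equation}\label{eq:induction}
  \E[R_\ell(v)]=\sum_i v_i\delta_i^\ell,\qquad
  \Var[R_\ell(v)]\le\frac{2\ell}{b}\,\rho^{\ell-1}\|v\|^2 .
\end{equation}
The first formula holds because the batches are independent. We prove the second
by induction, starting from the constant $R_0(v)$. For $\ell\ge1$, put
$u_i=v_iZ_{i1}\cdots Z_{i,\ell-1}$ and $v_i'=v_i\delta_i$. Then
$\E[\|u\|^2]\le\rho^{\ell-1}\|v\|^2$ and $\|v'\|^2\le\rho\|v\|^2$. Given the
first $\ell-1$ batches, \eqref{eq:batch} shows that
$R_\ell(v)=\sum_i u_i-H_\ell(u)$ has mean $R_{\ell-1}(v')$ and variance at most
$2\|u\|^2/b$. By the law of total variance,
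\[
  \Var[R_\ell(v)]\le\Var[R_{\ell-1}(v')]+\frac2b\E[\|u\|^2]
  \le\frac{2(\ell-1)+2}{b}\,\rho^{\ell-1}\|v\|^2 .
\]

\emph{Step 3: the vector $r$.}
Let $w=W-\mu$. This is the first-stage estimate $H(y)$, so \eqref{eq:batch} gives
$\E[w]=-\sum_i y_i\delta_i$, $\Var[w]\le2V/b$ and $\E[w^2]\le2V$. Also
$r_i=y_i-p_iw$, and hence $\|r\|^2=V+w^2$. Applying~\eqref{eq:induction} with $W$
fixed, we obtain
\[
  \E[R_k(r)\mid W]=\sum_i y_i\delta_i^k-w\sum_i p_i\delta_i^k,\qquad
  \Var[R_k(r)\mid W]\le\frac{2k}{b}\,\rho^{k-1}(V+w^2).
\]
The expectation of the first formula is~\eqref{eq:bias}. As
$\gamma^{2k}\le\rho^{k-1}$, the law of total variance gives
\[
  \Var[R_k(r)]\le\gamma^{2k}\,\frac{2V}{b}+\frac{6k}{b}\,\rho^{k-1}V
  \le\frac{8k}{b}\,\rho^{k-1}V. \qedhere
\]
\end{proof}

This lemma is all that the theorem needs when $B\le n/\gamma^2$. For larger $B$
we also use the fact that the bound $\gamma^k(1+\gamma)D$ on the bias has some
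room to spare. We verify this in Section~\ref{sec:slack}.

\begin{lemma}\label{lem:slack}
The right side of~\eqref{eq:bias} has absolute value at most
$\gamma^k(\frac12+\gamma)D$ for even $k$, and at most
$\gamma^k(1+\frac\gamma2)D$ for odd $k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $V=0$, then Lemma~\ref{lem:main} with $b=1$ gives $\hat\mu=\mu$, so assume
$V>0$. For an order $K$ and a number $L>0$, apply Lemma~\ref{lem:main} with
$b=\lceil30KL\rceil$. This takes $(K+1)b=O(K^2(1+L))$ samples. We have
$\rho\le(1+\frac1{15K})\max\{\gamma^2,n/L\}$ and $\frac8{30}e^{1/15}<\frac13$,
so~\eqref{eq:var} gives $\Var[\hat\mu]\le\sigma^2/3$, where
\[
  \sigma^2=\max\{\gamma^2,n/L\}^{K-1}\,V/L .
\]
By Chebyshev's inequality, with probability at least $2/3$,
\begin{equation}\label{eq:cheb}
  |\hat\mu-\mu|\le|\mu-\E[\hat\mu]|+\sigma .
\end{equation}

If $B\le n/\gamma^2$ or $k=1$, take $K=k$ and $L=B$. Then
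$\sigma^2=n^{k-1}V/B^k=\eps_2^2$, and the bias is at most
$\gamma^k(1+\gamma)D\le\eps_1(1+\gamma)D$, as required.

Now let $B>n/\gamma^2$. Since $V\le n\sum_i y_i^2\le nD^2$, every
$L\ge n/\gamma^2$ gives $\sigma\le\gamma^{K-1}D\sqrt{n/L}$. If $K$ is the even
member of $\{k,k+1\}$, take $L=4n/\gamma^2\le4B$, so that
$\sigma\le\gamma^KD/2$. If $K=k$ is odd, take $L=4n/\gamma^4\le4B/\gamma^2$, so
that $\sigma\le\gamma^{K+1}D/2$. Either way, Lemma~\ref{lem:slack} bounds the
right side of~\eqref{eq:cheb} by $\gamma^K(1+\gamma)D\le\eps_1(1+\gamma)D$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $n=N$, $V=\mu(N-\mu)\le N^2/4$ and $D=2V/N\le N/2$. Use~\eqref{eq:cheb} with
$K=k$ and $L=4N^{1-1/k}\eps^{-2/k}$. Both $\gamma^2$ and $N/L$ are at most
$(N\eps^2)^{1/k}$, so $\sigma^2\le\eps^2V/4$ and $\sigma\le\eps N/4$. By
Lemma~\ref{lem:slack}, the bias is at most $\frac32\eps D\le\frac34\eps N$.
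\end{proof}

\section{Proof of Lemma~\ref{lem:slack}}\label{sec:slack}

\begin{proof}
The three sums in~\eqref{eq:bias} have absolute values at most $\gamma^kD$,
$\gamma D$ and $\gamma^k$. It suffices to halve the first bound for even $k$ and
the third for odd $k$.

For even $k$ we have $0\le\delta_i^k\le\gamma^k$. Since $\sum_i y_i=0$,
\[
  \Bigl|\sum_i y_i\delta_i^k\Bigr|
  =\Bigl|\sum_i y_i\bigl(\delta_i^k-\gamma^k/2\bigr)\Bigr|\le\gamma^kD/2 .
\]

For odd $k$ we use $\sum_i p_i\delta_i=0$. The sum of $p_i|\delta_i|$ has the
same value $a$ over $\{i:\delta_i>0\}$ as over $\{i:\delta_i<0\}$. One of these
sets has $\calP$-mass at most $1/2$, so $a\le\gamma/2$. Now $\sum_i p_i\delta_i^k$
is a difference of two numbers in $[0,\gamma^{k-1}a]$, so its absolute value is
at most $\gamma^k/2$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. The last example is not part
of it. It shows that, at order $3$, taking $m=\Theta(B)$ with constants
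independent of $\gamma$ does not always meet the guarantee when $B>n/\gamma^2$.

\begin{example}\label{ex:odd}
Let $\calP$ be uniform on two points, $\calQ(1)=(1+\gamma)/2$ and $x=(1,-1)$, so
that $\mu=0$, $n=D=2$ and $V=4$. Take $\eps_1=\gamma^3$ and $\eps_2=\gamma^4$,
and let $\gamma\to0$. Then $k=3$, $m=\Theta(B)=\Theta(\gamma^{-8/3})$, and the
permitted error is $2\gamma^3+3\gamma^4$.

Let $S_1,\dots,S_m\in\{\pm1\}$ be the values seen in the second stage, and let
$s$ be their sum. On three samples, \eqref{eq:average} shows that the output is
$2S_1S_2S_3$, whatever $W$ is. By Definition~\ref{def:zeta}, the output on $m$
samples is the average of the outputs on all triples, so
\[
  \hat\mu=\frac{2\bigl(s^3-(3m-2)s\bigr)}{m(m-1)(m-2)} .
\]
By the central limit theorem, the event $0.1\sqrt m\le s-\gamma m\le3\sqrt m$ has
probability above $0.45$ for small $\gamma$. On this event,
\[
  \hat\mu\ge2\gamma^3+0.6\,\gamma^2/\sqrt m-O(\gamma/m)
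  =2\gamma^3+\Omega(\gamma^{10/3}),
\]
which exceeds the permitted error for small $\gamma$.
\end{example}

\end{document}
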